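\documentclass[oneside,leqno,10pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\qc}{\mathtt{qc}}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\cD}{\mathtt{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_{\mathrm{m}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
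\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Isom}{\underline{Isom}}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The Reconstruction Theorem from a Single Chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calabrese and Groechenig proved that a quasi-compact and separated algebraic space, together with a
$\Gm$-gerbe on it, is determined by its abelian category of twisted quasi-coherent sheaves.
We give a short proof, which uses one \'etale chart and faithfully flat descent, and which handles
the twisted and untwisted cases at once.
It shows that three of their five axioms for a family of points are redundant.
As a by-product we describe all equivalences between these categories, with no flatness hypothesis.
\end{abstract}

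\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A noetherian scheme can be read off from its category of quasi-coherent sheaves.
This is a theorem of Gabriel \cite{gabriel}, extended to quasi-separated schemes by Rosenberg and
Gabber \cite{rosenberg,brandenburg}.
Their proofs produce a locally ringed space, which is too little to determine an algebraic space.
Calabrese and Groechenig \cite{CG} recovered the functor of points instead, and obtained the
following.

\begin{introthm}\label{A}
Two quasi-compact and separated algebraic spaces $X$, $Y$ over a ring $R$ are isomorphic over $R$
as soon as the $R$-linear categories $\qc(X)$ and $\qc(Y)$ are equivalent.
\end{introthm}

Their idea, which we keep, is to characterise the line bundles on graphs of morphisms $S\to X$
among all sheaves $P$ on $S\times X$, using only the category $\qc(X)$.
They do so with five axioms.
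The difficulty is to show that the support of a sheaf satisfying them maps isomorphically to $S$.
In \cite{CG} one first treats the case of a field, then shows that the map is a universal
homeomorphism, and then that it is affine, by a theorem of Rydh \cite[Theorem 8.5]{rydh-approx}.
One concludes with an axiom about compact objects of the derived category.

The purpose of this note is to replace those steps with one observation.
An affine \'etale chart $V=\Spec B$ of $S\times X$ can be used in two ways: we may restrict $P$ to
it, or we may take it as a new base for the family $P$.
Since $X$ is separated, \emph{the restriction is a quotient of the base change}.
But one of the axioms says that every quotient of the base change is cut out by an ideal of $B$.
This forces $P$ to be a line bundle on its support, and the support to become a graph over a cover
of $S$.
The only other axiom we need is flatness.

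The chart can be chosen to trivialise any given gerbe, so the same argument proves the general form
of the main theorem of \cite{CG}.

\begin{introthm}\label{B}
Let $X$, $Y$ be as above, with $\Gm$-gerbes $\alpha$ on $X$ and $\beta$ on $Y$.
Every $R$-linear equivalence $\qc(X,\alpha)\simeq\qc(Y,\beta)$ induces an $R$-isomorphism
$f\colon X\to Y$ with $f^*\beta=\alpha$.
\end{introthm}

This statement goes back to a conjecture of C\u{a}ld\u{a}raru \cite[Conjecture 4.1]{caldararu}.
After work of Perego \cite{perego}, it was proved by Canonaco and Stellari \cite{CS} for smooth
projective varieties, and by Antieau \cite{antieau} for Brauer classes on quasi-compact and
quasi-separated schemes.
For algebraic spaces and arbitrary gerbes the only earlier proof we know is that of \cite{CG}, which
adds to the steps above the topological invariance of the \'etale site.
We also prove the finer statements \cite[Theorems 2.10 and 3.5]{CG}, which identify the moduli of
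points with $X$ and with the gerbe.

Two of our ingredients have close precedents.
For an affine open subset of a separated scheme, the surjection from the base change to the
restriction appears in Gabber's classification of topologizing reflective subcategories
\cite[Lemma 3.17]{brandenburg}.
Lemma \ref{mult} is a known fact from the theory of multiplication modules \cite{barnard,ES}, and we
include its short proof.

Once the points are known, the equivalences follow formally.

\begin{introthm}\label{C}
For $X$ as above, $\Aut_R(\qc(X))\simeq\Aut_R(X)\ltimes\Pic(X)$.
\end{introthm}

This is proved in \cite[Theorem 4.2]{CG} for $X$ flat over $R$, using integral kernels, and in
\cite[Theorem 5.4]{brandenburg} for quasi-separated schemes.

\subsubsection*{Structure of the Paper}
The first section fixes notation.
The second contains the key argument, Proposition \ref{key}, and Theorem \ref{A}.
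Theorems \ref{B} and \ref{C} are deduced in the third and fourth sections.
In the last section, which the others do not use, we check that our points are the same as those of
\cite{CG} and we remove the quasi-compactness hypothesis.

\subsubsection*{Conventions}
Rings are commutative, and all algebras, spaces and stacks are over a fixed ring $R$.
We regard spaces and stacks as functors on $R$-algebras and write $X_A=X\times_R\Spec A$.
Gerbes are taken in the \'etale topology.
Numbering in \cite{CG} and \cite{brandenburg} refers to the arXiv versions.

\section{Abelian Categories}

\subsection{Base Change}\label{basechange}
The following formalism is standard \cite{gaitsgory}.
Let $\cC$ be a cocomplete $R$-linear abelian category and $A$ an $R$-algebra.
Write $\cC_A$ for the category of objects $P\in\cC$ equipped with an $R$-algebra homomorphism
$A\to\End(P)$.
It is cocomplete, abelian and $A$-linear.
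For $P\in\cC_A$, the functor $\Hom_{\cC_A}(P,-)$ to $A$-modules has a left adjoint
$N\mapsto P\otimes_AN$, computed from a free presentation of $N$.
We call $P$ \emph{flat} if $P\otimes_A-$ is exact.

For an $A$-algebra $B$, the functor $P\mapsto P_B=P\otimes_AB$ is left adjoint to the forgetful
functor $\cC_B\to\cC_A$, and $P_B\otimes_BN=P\otimes_AN$ for every $B$-module $N$.
For an ideal $I\subset A$ we put $IP=\sum_{a\in I}aP$, so that $P_{A/I}=P/IP$.

An $R$-linear equivalence $\cC\simeq\cD$ induces $A$-linear equivalences $\cC_A\simeq\cD_A$
commuting with the forgetful functors, and hence with all of these operations.

\subsection{Twisted Sheaves}\label{twistedsheaves}
Let $\alpha\colon\cX\to X$ be a $\Gm$-gerbe on an algebraic space.
We write $\alpha$ for its pullbacks as well.
A quasi-coherent sheaf $E$ on $\cX$ consists of an $A$-module $E(\xi)$ for each $\xi\in\cX(A)$,
contravariant in $\xi$ and compatible with base change.
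It is \emph{twisted} if each $\lambda\in A^\times=\Aut(\xi)$ acts on $E(\xi)$ as multiplication by
$\lambda$.
Twisted sheaves form a cocomplete abelian category $\qc(X,\alpha)$ and satisfy \'etale descent
\cite[\S2.1]{lieblich}.

A section of $\alpha$ over $T\to X$ identifies $\qc(T,\alpha)$ with $\qc(T)$, and sections exist
\'etale locally.
Hence local notions, such as being of finite type or being a line bundle, make sense for twisted
sheaves, and the following familiar facts carry over to them.
\begin{enumerate}
\item[(T1)] Pushforward along an affine morphism $g\colon T\to X$ is exact, commutes with colimits
and with base change, and identifies $\qc(T,\alpha)$ with the $g_*\cO_T$-modules in $\qc(X,\alpha)$.
In particular $\qc(X,\alpha)_A=\qc(X_A,\alpha)$, and $P_B$ is the pullback of $P$ to $X_B$.
\item[(T2)] For a closed immersion $\iota$, the unit $E\to\iota_*\iota^*E$ is surjective.
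The functor $\iota_*$ is fully faithful and identifies the subobjects of a sheaf with those of its
pushforward.
\item[(T3)] A sheaf of finite type is pushed forward from its \emph{support}, the closed subspace
defined by its annihilator.
Supports commute with \'etale pullback.
A line bundle on a closed subspace $Z$ has support $Z$.
\item[(T4)] If $L$ is a twisted line bundle on $\Spec A\to X$, then $N\mapsto L\otimes_AN$ is an
equivalence from $A$-modules to $\qc(\Spec A,\alpha)$.
\end{enumerate}
For Theorem \ref{A} alone, the reader may take $\alpha$ to be trivial and ignore the word
``twisted''.

\section{Points and Graphs}

\subsection{Points}
We retain axioms (2) and (5) of \cite[Definition 2.1]{CG}.

\begin{defn}\label{def}
An \emph{$A$-point} of $\cC$ is an object $P\in\cC_A$ such that
\begin{enumerate}
\item[(P1)] $P$ is flat;
\item[(P2)] for every $A$-algebra $B$, the map $I\mapsto IP_B$ is a bijection from the ideals of
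$B$ to the subobjects of $P_B$ in $\cC_B$.
\end{enumerate}
\end{defn}

Both conditions are stable under base change, so the groupoids $\Pt_\cC(A)$ of $A$-points form a
prestack $\Pt_\cC$.
Let $\cP_\cC(A)$ be the set of isomorphism classes of $A$-points, modulo tensoring with invertible
$A$-modules.
By \S\ref{basechange}, both $\Pt_\cC$ and $\cP_\cC$ depend only on the $R$-linear category $\cC$.

For the rest of this section $X$ is quasi-compact and separated, $\alpha$ is a $\Gm$-gerbe on $X$,
$\cC=\qc(X,\alpha)$ and $S=\Spec A$.

\subsection{Graphs}
Let $\cL_\alpha(A)$ be the groupoid of pairs $(g,L)$, where $g\colon S\to X$ is a morphism and $L$
is a $g^*\alpha$-twisted line bundle on $S$.
The graph $\Gamma_g\colon S\to X_A$ is a section of the separated morphism $X_A\to S$, hence a
closed immersion.

\begin{prop}\label{graphs}
The sheaf $\Gamma_{g*}L$ is an $A$-point of $\cC$, and its formation commutes with base change.
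\end{prop}

\begin{proof}
Compatibility with base change is (T1), so it suffices to check (P2) for $B=A$.
We have $(\Gamma_{g*}L)\otimes_AN=\Gamma_{g*}(L\otimes_AN)$.
By (T1), (T2) and (T4), this functor of $N$ is exact and identifies the submodules of $A$ with the
subobjects of $\Gamma_{g*}L$.
\end{proof}

\subsection{Points are Graphs}
We first record what a condition like (P2) means for a module.

\begin{lem}\label{mult}
Let $M$ be a module over a ring $C$.
If $I\mapsto IM$ is a bijection from the ideals of $C$ to the submodules of $M$, then $M$ is
invertible.
\end{lem}

\begin{proof}
For $m\in M$ write $Cm=I_mM$.
Then $(\sum_mI_m)M=M$, so $\sum_mI_m=C$.
It thus suffices to show that $M[1/c]$ is free on $m$ whenever $c\in I_m$.
It is generated by $m$ because $cM\subset Cm$.
If $am=0$ with $a\in C$, then $acM=0$ and so $ac=0$; hence $\Ann(m)[1/c]=0$.
\end{proof}

\begin{prop}\label{key}
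Every $A$-point $P$ of $\cC$ is isomorphic to $\Gamma_{g*}L$ for some $(g,L)\in\cL_\alpha(A)$.
\end{prop}

\begin{proof}
As $X_A$ is quasi-compact, there is an \'etale surjection $v\colon V=\Spec B\to X_A$ over which
$\alpha$ has a section.
Fix one, and use it to view $M=v^*P$ as a $B$-module.

\smallskip
{\scshape The sheaf $P$ is a line bundle on its support.}
The composite $V\to X_A\to S$ makes $B$ an $A$-algebra, and
\[
\gamma=(v,\id)\colon V\longrightarrow X_A\times_SV=X_B
\]
is a section of the separated morphism $X_B\to V$.
So $\gamma$ is a closed immersion and $\gamma_*$ is $B$-linear.
Since $\gamma^*P_B=v^*P=M$, the unit is a surjection $P_B\to\gamma_*M$.
By (P2) its kernel is $JP_B$ for an ideal $J\subset B$.
Putting $C=B/J$ and $W=\Spec C\subset V$, we obtain an isomorphism of twisted sheaves on $X_B$,
\begin{equation}\label{star}
P_C\simeq\gamma_*M.
\end{equation}
Thus $JM=0$, and $\gamma_*$ identifies the submodules of $M$ with the subobjects of $P_C$, taking
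$IM$ to $IP_C$.
By (P2) for the algebra $C$, Lemma \ref{mult} applies: $M$ is an invertible $C$-module.

In particular $P$ is of finite type.
Its support $Z\subset X_A$ satisfies $v^{-1}(Z)=W$, so $W\to Z$ is an \'etale cover, and $P$ is the
pushforward of a twisted line bundle $L$ on $Z$.

\smallskip
{\scshape The support becomes a graph over $W$.}
The left side of \eqref{star} is a twisted line bundle on $Z\times_SW\subset X_B$, namely the
pullback of $L$.
The right side is a twisted line bundle on $\gamma(W)\subset X_B$.
Comparing supports gives $Z\times_SW=\gamma(W)$.
Hence the projection $Z\times_SW\to W$ is an isomorphism.

\smallskip
{\scshape The morphism $W\to S$ is a cover.}
The functor $N\mapsto v^*(P\otimes_AN)=M\otimes_AN$ is exact by (P1), so $M$ is flat over $A$.
For a maximal ideal $\m\subset A$ we have $P/\m P\neq0$ by (P2), and so $M/\m M\neq0$.
Therefore $M$ is faithfully flat over $A$, and so is $C$, because $M$ is locally isomorphic to $C$.

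The second projection $W\times_SW\to Z\times_SW\to W$ is a base change of $W\to Z$ followed by an
isomorphism, so it is \'etale.
A morphism of affine schemes is \'etale if it becomes so after a faithfully flat affine base change
\cite[17.7.3]{EGA}.
Hence $W\to S$ is an \'etale cover.

\smallskip
The map of \'etale sheaves $Z\to S$ is an isomorphism over this cover, so it is an isomorphism.
This says that $Z$ is the graph of a morphism $g\colon S\to X$, and then $P\simeq\Gamma_{g*}L$.
\end{proof}

\begin{thm}\label{main}
The assignment $(g,L)\mapsto\Gamma_{g*}L$ is an equivalence $\cL_\alpha\simeq\Pt_{\qc(X,\alpha)}$.
In particular $\Pt_{\qc(X)}\simeq X\times\BGm$ and $\cP_{\qc(X)}\simeq X$, and Theorem \ref{A}
holds.
\end{thm}

\begin{proof}
It is a morphism of prestacks by Proposition \ref{graphs}, and it is essentially surjective by
Proposition \ref{key}.
It is fully faithful because the support of $\Gamma_{g*}L$ determines $g$ and $\Gamma_{g*}$ is fully
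faithful.

For trivial $\alpha$ we have $\cL_\alpha=X\times\BGm$, and dividing by line bundles leaves $X$.
An $R$-linear equivalence $\qc(X)\simeq\qc(Y)$ therefore gives
$X\simeq\cP_{\qc(X)}\simeq\cP_{\qc(Y)}\simeq Y$.
\end{proof}

\section{Gerbes}

It remains to recall that $\cL_\alpha$ is the gerbe $\alpha\colon\cX\to X$ itself.
We say that a morphism of $\Gm$-gerbes \emph{respects the bands} if it induces the identity on the
automorphism groups $A^\times$ of objects.
Between gerbes on the same space, such a morphism is an equivalence, and one exists exactly when the
two classes in $H^2_{\text{\'et}}(X,\Gm)$ agree \cite[IV.2.2.7 and IV.3.4.2]{giraud}.

Given $\xi\in\cX(A)$ lying over $g\colon S\to X$, let $L_\xi$ be the twisted line bundle on $S$
whose value on an object $\eta$ of $g^*\cX$ is the line bundle associated with the $\Gm$-torsor
$\Isom(\eta,\xi)$.
A unit $\lambda$ acts on this torsor as $\lambda$, whether it is seen as an automorphism of $\eta$
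or of $\xi$.
Put $P_\xi=\Gamma_{g*}L_\xi$.

\begin{thm}\label{gerbe}
Let $X$ be quasi-compact and separated.
Then $\xi\mapsto P_\xi$ is an equivalence $\cX\simeq\Pt_{\qc(X,\alpha)}$, which takes
$\lambda\in\Aut(\xi)$ to multiplication by $\lambda$.

If $\beta\colon\cY\to Y$ is a second such gerbe, every $R$-linear equivalence
$F\colon\qc(X,\alpha)\to\qc(Y,\beta)$ induces an equivalence $\phi_F\colon\cX\to\cY$ which respects
the bands, and Theorem \ref{B} holds.
\end{thm}

\begin{proof}
The stack $\cL_\alpha\to X$ is $\BGm$ wherever $\alpha$ has a section, so it is a $\Gm$-gerbe on
$X$.
The morphism $\xi\mapsto(g,L_\xi)$ respects the bands, hence is an equivalence
$\cX\simeq\cL_\alpha$.
The first claim now follows from Theorem \ref{main}.

Define $\phi_F$ as the composite
$\cX\simeq\Pt_{\qc(X,\alpha)}\simeq\Pt_{\qc(Y,\beta)}\simeq\cY$.
It respects the bands because $F$ is $A$-linear on $A$-points.
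The spaces $X$ and $Y$ are the \'etale sheaves of isomorphism classes of objects of $\cX$ and $\cY$,
so $\phi_F$ covers an $R$-isomorphism $f\colon X\to Y$.
The resulting morphism $\cX\to f^*\cY$ of gerbes on $X$ respects the bands, so $f^*\beta=\alpha$.
\end{proof}

\section{Autoequivalences}

Keep the notation of Theorem \ref{gerbe}.
Let $\Iso_R(\cX,\cY)$ be the groupoid of equivalences which respect the bands.
Transport of sheaves along such a $\phi$ is an $R$-linear equivalence
$\phi_*\colon\qc(X,\alpha)\to\qc(Y,\beta)$.

\begin{thm}\label{auto}
The functors $F\mapsto\phi_F$ and $\phi\mapsto\phi_*$ are quasi-inverse equivalences of groupoids
\[
\Equiv_R(\qc(X,\alpha),\qc(Y,\beta))\simeq\Iso_R(\cX,\cY).
\]
In particular Theorem \ref{C} holds.
\end{thm}

\begin{proof}
By construction, $\phi_F$ is characterised by isomorphisms $F(P_\xi)\simeq P_{\phi_F(\xi)}$ which
are natural in $\xi$ and compatible with base change.
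Transport of structure gives such isomorphisms $\phi_*(P_\xi)\simeq P_{\phi(\xi)}$, so
$\phi_{\phi_*}\simeq\phi$.

Conversely, let $\xi\in\cX(A)$ lie over $g$.
As an object of $\qc(X,\alpha)$, the sheaf $P_\xi\otimes_AN$ is $g_*(L_\xi\otimes_AN)$.
Since $L_\xi(\xi)=A$ canonically, $L_\xi\otimes_A-$ is inverse to evaluation at $\xi$.
The adjunction between $g^*$ and $g_*$ therefore reads
\begin{equation}\label{fibre}
\Hom_A(E(\xi),N)\simeq\Hom_{\qc(X,\alpha)}(E,P_\xi\otimes_AN),
\end{equation}
naturally in $E$, $N$ and $\xi$.
If $N$ is a module over an $A$-algebra $B$, the identification
$P_{\xi_B}\otimes_BN=P_\xi\otimes_AN$ corresponds under \eqref{fibre} to the base change isomorphism
$E(\xi)\otimes_AB\simeq E(\xi_B)$.

Apply $F$ to the right side of \eqref{fibre}, and use \eqref{fibre} on $Y$.
By Yoneda's lemma we get isomorphisms $E(\xi)\simeq(FE)(\phi_F(\xi))$, natural in $E$ and $\xi$ and
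compatible with base change.
These constitute an isomorphism $(\phi_F)_*\simeq F$.
The two isomorphisms we have built are natural in $\phi$ and in $F$.

Finally, the automorphisms of $X\times\BGm$ which respect the band are, up to isomorphism, the maps
$(g,L)\mapsto(f\circ g,L\otimes g^*K)$ with $f\in\Aut_R(X)$ and $K\in\Pic(X)$.
They form the group $\Aut_R(X)\ltimes\Pic(X)$.
\end{proof}

\section{Remarks}

Besides (P1) and (P2), the definition in \cite{CG} asks for the three properties below, after every
base change.
Since our points are stable under base change, the next proposition shows that the two definitions
agree.
Thus Theorems \ref{main} and \ref{gerbe} describe the very moduli functors introduced there.

\begin{prop}\label{compare}
Let $X$ be quasi-compact and separated, and let $P$ be an $A$-point of $\cC=\qc(X,\alpha)$.
\begin{enumerate}
\item The functor $P\otimes_A-$ is fully faithful.
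\item For every directed system $(N_i)$ in $\cC_A$, the map
$\varinjlim\Hom(P,N_i)\to\Hom(P,\varinjlim N_i)$ is injective.
\item For every compact $E\in D(\cC)$, the complex $\RHom_{\cC_A}(E\otimes^{\mathrm L}_RA,P)$ is
compact in $D(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $P=\Gamma_{g*}L$.
Then (1) follows from (T2) and (T4).

For (2), suppose $P\to N_i$ vanishes in the colimit.
Then $P$ is the directed union of the kernels $I_jP$ of the maps $P\to N_j$, $j\geq i$.
So $\sum I_j=A$.
Finitely many of the $I_j$ already generate $A$, hence one of the kernels is $P$.

For (3), recall that a functor whose right adjoint preserves direct sums preserves compact objects,
and that the compact objects in the derived category of a ring are the perfect complexes.
So $E'=E\otimes_R^{\mathrm L}A$ is compact in $D(\cC_A)$.
Take $v\colon V=\Spec B\to X_A$ as in Proposition \ref{key}.
It is flat and affine, so $v^*$ and $v_*$ are exact, $v_*$ preserves sums, and $v^*E'$ is a perfect
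complex of $B$-modules.

Write $S\times_{X_A}V=\Spec A'$.
Then $A'$ is faithfully flat over $A$, and $P\otimes_AA'=v_*L'$, where $L'$ is the invertible
$A'$-module obtained by pulling back $L$.
As $E'$ is compact,
\[
\RHom(E',P)\otimes_AA'\simeq\RHom(E',P\otimes_AA')\simeq\RHom_B(v^*E',L'),
\]
which is perfect over $A'$.
A complex which becomes perfect after a faithfully flat extension of rings is perfect
\cite[Tag 068T]{stacks}.
\end{proof}

\begin{rmk}
Theorems \ref{A}, \ref{B} and \ref{C} hold for all separated algebraic spaces.
Quasi-compactness was used only to choose the chart in Proposition \ref{key}.
Without it, apply the first step of that proof to each affine \'etale chart over which $\alpha$ has a
section.
This shows that $P$ is a twisted line bundle on a closed subspace $Z\subset X_A$.

By (P2) for the residue fields of $A$, the map $|Z|\to|S|$ is surjective.
Every closed subset of $|Z|$ is the support of a quotient of $P$, so by (P2) it is the preimage of a
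closed subset of $|S|$.
Hence $Z$ is quasi-compact, and it lies in the image of a single affine chart.
The remaining steps go through with this chart.
\end{rmk}

\end{document}
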